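\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large\bf Baryon number asymmetry from a thermal level crossing\\
in the neutrino mass model with an inert doublet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\noindent
{\Large\bf Abstract}\\
In the radiative neutrino mass model with inert doublet dark matter,
non-resonant leptogenesis has so far required a lightest right-handed neutrino
mass $M_1$ of about 1~TeV or more. For a vanishing initial abundance the
reported value is 2.5~TeV. We show that $M_1$ can instead lie close to the dark
matter mass, with no mass degeneracy, initial abundance or additional field.
Two right-handed neutrino levels cross at high temperature because of their
thermal masses. The crossing produces an electron flavor asymmetry, which
survives if the $ee$ element of the neutrino mass matrix nearly vanishes. We
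derive a sum rule for this asymmetry and evaluate it in closed form. The
observed baryon number asymmetry is obtained with $M_1=0.8$~TeV for 700~GeV dark
matter, and with masses $(100,300,900)$~GeV for 72~GeV dark matter. The
mechanism needs a reheating temperature of $10^7$--$10^8$~GeV or more, and a
cancellation of order $10^{-3}$ in the neutrino mass matrix.

\newpage
\section{Introduction}
Neutrino masses, dark matter (DM) and the baryon number asymmetry all call for
physics beyond the standard model (SM). The radiative neutrino mass model of
Ma \cite{ma} addresses the three with one inert doublet $\eta$ and three
right-handed neutrinos $N_i$. Its prospects for an experimental test depend on
how light these fields can be.

Kashiwase and Suematsu \cite{ks} studied this question for scalar DM, with all
the oscillation data imposed. For an inert doublet mass of 1~TeV and
$M_i=(2,6,10)$~TeV they found $Y_B\le3\times10^{-12}$, far below the observed
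$8.7\times10^{-11}$. Their remedies were $M_1>10^8$~GeV or a mass degeneracy of
order $10^{-4}$. Later work lowered the scale by letting a very weakly coupled
$N_1$ decay after the washout has weakened \cite{r13}. Hugle, Platscher and
Schmitz \cite{hps} reached $M_1\sim10$~TeV with a thermal initial abundance.
Racker \cite{r24} reached 1.3~TeV with a thermal initial abundance and 2.5~TeV
with a vanishing one, for lightest neutrino masses of $10^{-15}$ and
$10^{-11}$~eV. A recent analysis along the same lines also finds
$M_1\sim1$~TeV \cite{mondal}. Since the decays must precede sphaleron freeze-out,
this route cannot go much lower. Sub-TeV masses have been obtained with
fermionic DM and a nearly degenerate pair \cite{bbs}.

In this paper the asymmetry is generated when the right-handed neutrinos are
produced \cite{ars}. We use two ideas from the type I seesaw. Garbrecht
\cite{garb} showed that such an asymmetry can be stored in a weakly coupled
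electron flavor, and gave a non-degenerate example with $M_1=4.8$~TeV. Abada
{\it et al.} \cite{abada} pointed out that thermal masses can cause a level
crossing which enhances the asymmetry from GeV-scale neutrinos. Other
non-degenerate low-scale mechanisms are discussed in \cite{other}.

The perturbative formula used in \cite{garb} does not apply to the present
model, where the Yukawa couplings are so large that thermal masses and damping
dominate the oscillations. We solve this regime analytically with a sum rule.
To our knowledge the sum rule, the resulting formula and the parameter region
are new. We find enough asymmetry for the spectrum $(2,6,10)$~TeV of \cite{ks}.
We also find it for $M_1=0.8$~TeV in the DM mass range of \cite{r24}, and for
$M_1=100$~GeV in the low-mass DM range. These last two values are 3 and 25 times
below the result of \cite{r24} for the same initial condition.

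Section 2 fixes the scalar sector and the Yukawa couplings. In section 3 we
derive the asymmetry, give four examples and examine the approximations.
Section 4 is a summary. All numbers come from the closed formulas given below;
no kinetic equation has been integrated numerically.

\section{DM abundance and neutrino masses}
\subsection{The model and its scalar sector}
The fields $\eta$ and $N_i$ are odd under an exact $Z_2$ symmetry, and the SM
fields are even. The new interactions are
\begin{eqnarray}
-{\cal L}_Y&=&h_{\alpha i}\bar\ell_\alpha\tilde\eta N_i
+\frac{M_i}{2}\bar N_i^cN_i+{\rm h.c.},\nonumber\\
V&=&m_\phi^2\phi^\dagger\phi+m_\eta^2\eta^\dagger\eta
+\lambda_1(\phi^\dagger\phi)^2+\lambda_2(\eta^\dagger\eta)^2
+\lambda_3(\phi^\dagger\phi)(\eta^\dagger\eta)\nonumber\\
&&+\lambda_4(\eta^\dagger\phi)(\phi^\dagger\eta)
+\frac{\lambda_5}{2}\left[(\phi^\dagger\eta)^2+{\rm h.c.}\right],
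\end{eqnarray}
with $M_1<M_2<M_3$. For $\langle\phi\rangle=174$~GeV and
$\lambda_\pm=\lambda_3+\lambda_4\pm\lambda_5$, the charged and neutral
components of $\eta$ have the masses
\begin{equation}
M_{\eta_c}^2=m_\eta^2+\lambda_3\langle\phi\rangle^2,\qquad
M_{\eta_{R,I}}^2=m_\eta^2+\lambda_\pm\langle\phi\rangle^2 .
\end{equation}
We take $\lambda_5<0$, $\lambda_3>0$, $\lambda_+\simeq0$ and $m_\eta<M_1$.
The DM is then $\eta_R$, with mass $m_\eta$. It has no tree-level Higgs coupling,
and the loop-induced elastic scattering can be offset by a small shift of
$\lambda_+$ \cite{as}. We use $|\lambda_5|\ge0.15$, so inelastic scattering on
nuclei is kinematically closed.

\subsection{Inert doublet dark matter}
In the high-mass range, the $s$-wave cross section averaged over the four nearly
degenerate components of $\eta$ is
\begin{equation}
\langle\sigma_{\rm eff}v\rangle=
\frac{3g^4+g'^4+6g^2g'^2+8(\lambda_3^2+\lambda_3\lambda_4+\lambda_4^2)
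+12\lambda_5^2}{512\pi m_\eta^2}.
\end{equation}
The gauge terms in the numerator add up to 0.87. Alone, they give the observed
abundance at $m_\eta=534$~GeV \cite{hambye}. For $\lambda_+=0$ the relic
condition is therefore
\begin{equation}
20\lambda_5^2-8\lambda_3\lambda_4\simeq
0.87\left[\left(\frac{m_\eta}{534~{\rm GeV}}\right)^2-1\right],
\qquad \lambda_3=|\lambda_5|-\lambda_4 .
\end{equation}
We use $(m_\eta,|\lambda_5|)=(700~{\rm GeV},0.15)$ and $(1~{\rm TeV},0.3)$.
Both satisfy it with $\lambda_4\simeq-0.1$. Moderate corrections to the cross
section can be absorbed in $\lambda_4$, which does not enter the neutrino masses
at fixed $\lambda_\pm$.

In the low-mass range, annihilation into $WW^\ast$ gives the observed abundance
near $m_\eta=72$~GeV for $\lambda_+\simeq0$ \cite{low}. Here we take
$M_{\eta_I}=M_{\eta_c}=180$~GeV, so that $\lambda_3=0.90$ and
$\lambda_4=\lambda_5=-0.45$. These couplings stay perturbative up to $10^8$~GeV.
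The neutral splitting of 108~GeV is above the interval 40--90~GeV which CMS
excludes at a DM mass of 70~GeV \cite{cms}. This window is narrow, and we have
not made a global fit to collider data. The high-mass examples do not depend
on it.

In both ranges $N_1$ decays promptly, and in our examples its Boltzmann weight
at DM freeze-out is at most a few percent.

\subsection{Neutrino masses and mixing}
Up to an overall sign, the one-loop mass matrix is \cite{ma,r24}
\begin{equation}
{\cal M}_{\alpha\beta}=\sum_ih_{\alpha i}h_{\beta i}\Lambda_i,\qquad
\Lambda_i=\frac{M_i}{32\pi^2}\left[L_i(M_{\eta_I}^2)-L_i(M_{\eta_R}^2)\right],
\end{equation}
where $L_i(s)=s\ln(s/M_i^2)/(s-M_i^2)$.
The electron flavor escapes washout only if all $h_{ei}$ are small, which forces
${\cal M}_{ee}$ to be tiny. We therefore start from a real matrix with
${\cal M}_{ee}=0$. We take the normal ordering values \cite{nufit}
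\begin{eqnarray}
&&\sin^2\theta_{12}=0.308,\quad \sin^2\theta_{23}=0.470,\quad
\sin^2\theta_{13}=0.02215,\nonumber\\
&&\Delta m_{21}^2=7.49\times10^{-5}~{\rm eV}^2,\quad
\Delta m_{31}^2=2.513\times10^{-3}~{\rm eV}^2,
\end{eqnarray}
and $\delta=\pi$, which lies within $1\sigma$ of the same fit. The signed
eigenvalues $(-6.46,\,10.80,\,50.55)$~meV then give
\begin{equation}
{\cal M}=\left(\begin{array}{ccc}
0&0.52&-10.94\\ 0.52&27.31&21.99\\ -10.94&21.99&27.58
\end{array}\right){\rm meV}
\label{target}
\end{equation}
in the basis $(e,\mu,\tau)$. We introduce the rotated flavors
$\tau'=0.048\,\mu-0.999\,\tau$ and $\mu'=0.999\,\mu+0.048\,\tau$. In this basis
${\cal M}_{e\mu'}=0$, and
\begin{equation}
p\equiv{\cal M}_{e\tau'}=10.95,\quad {\cal M}_{\tau'\tau'}=25.5,\quad
{\cal M}_{\tau'\mu'}=-21.9,\quad {\cal M}_{\mu'\mu'}=29.4
\end{equation}
in meV.

We assume the following Yukawa couplings, with all symbols real:
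\begin{equation}
\begin{array}{c|ccc}
 &N_j&N_2&N_l\\ \hline
e&e_j&ie_2&0\\
\tau'&h_j&h_2&ih_l\\
\mu'&0&h_b&ih_c
\end{array}
\qquad\qquad (j,l)=(1,3)\ {\rm or}\ (3,1).
\label{yukawa}
\end{equation}
The real part of ${\cal M}$ equals eq.~(\ref{target}) if
\begin{eqnarray}
&&\Lambda_je_j^2=\Lambda_2e_2^2\equiv m_0,\qquad \Lambda_je_jh_j=p,\qquad
\Lambda_jh_j^2+\Lambda_2h_2^2-\Lambda_lh_l^2={\cal M}_{\tau'\tau'},\nonumber\\
&&\Lambda_2h_2h_b-\Lambda_lh_lh_c={\cal M}_{\tau'\mu'},\qquad
\Lambda_2h_b^2-\Lambda_lh_c^2={\cal M}_{\mu'\mu'}.
\label{fit}
\end{eqnarray}
These conditions leave $m_0$ and $h_2$ free. We will need
$m_0\le5\times10^{-6}$~eV. Then, to better than one percent,
\begin{equation}
h_1=\frac{p}{\sqrt{m_0\Lambda_1}},\qquad h_3=\frac{p}{\sqrt{m_0\Lambda_3}},\qquad
h_b=\sqrt{\frac{{\cal M}_{\mu'\mu'}}{\Lambda_2}},
\label{sol}
\end{equation}
and the fourth condition gives $|h_c|<10^{-6}$ in our examples.

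The only imaginary entries are ${\rm Im}{\cal M}_{e\tau'}=\Lambda_2e_2h_2$ and
${\rm Im}{\cal M}_{e\mu'}=\Lambda_2e_2h_b$, both below 0.4~meV in magnitude. At
first order they add an imaginary antisymmetric matrix to
${\cal M}{\cal M}^\dagger$, which changes neither the masses nor the moduli of
the mixing matrix. The second-order shifts are below one percent. The largest
induced rotation, in the 1--2 sector, is about 0.03. Thus eq.~(\ref{yukawa})
reproduces the oscillation data. The couplings are far too small to give
observable charged lepton flavor violation.

\section{Baryon number asymmetry}
\subsection{A sum rule for the electron flavor asymmetry}
For $T\gg M_i$, let $\rho$ and $\bar\rho$ be the density matrices of the two
helicity states of the $N_i$, divided by the equilibrium distribution. We put
$\sigma=1-\rho$ and $\bar\sigma=1-\bar\rho$. The neutrinos are absent at the
reheating temperature $T_R$, so $\sigma=\bar\sigma=1$ initially. At vanishing
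chemical potentials the standard kinetic equations are \cite{ars,hern}
\begin{eqnarray}
&&\dot\sigma=-i[E,\sigma]-\frac12\{\Gamma,\sigma\},\qquad
E=\frac{1}{2k}\left(M^2+\frac{T^2}{4}h^\dagger h\right),\qquad
\Gamma=\gamma T\,h^\dagger h,\label{kin}\\
&&\dot Y_\Delta=Y_N\gamma T\,
{\rm Tr}\left[\Pi\sigma-\Pi^T\bar\sigma\right],\qquad
\Pi_{ab}=h_{ea}^\ast h_{eb}.
\label{src}
\end{eqnarray}
The equation for $\bar\sigma$ follows from $h\to h^\ast$. Here $Y_\Delta$ is the
density of $\Delta_e=B/3-L_e$ divided by the entropy density, and
$Y_N=135\zeta(3)/(8\pi^4g_\ast)=1.8\times10^{-3}$. We use the usual momentum
average, $k=yT$ with $y=\langle T/k\rangle^{-1}=2.19$. The Hubble rate is
$H=T^2/M_\ast$, with $M_\ast=7\times10^{17}$~GeV.

The rate coefficient is known \cite{hern,bb}. Since $\eta$ does not couple to
the top quark, it reads
\begin{equation}
\gamma=\frac{\pi}{2304\,\zeta(3)}\left[c_{\rm LPM}+G\,(3.17-\ln G)\right],
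\qquad G=3g^2+g'^2\simeq1.2 .
\label{gamma}
\end{equation}
The resummed $1\leftrightarrow2$ term $c_{\rm LPM}$ depends on the thermal mass
of the scalar. Through $\lambda_2$ this mass can be made at least as large as
that of the SM Higgs. The SM values are $c_{\rm LPM}=4.22$ at $10^4$~GeV and 2.65
at $10^{10}$~GeV \cite{hern}. We take the smaller one, which gives $\gamma=0.007$.

We work to second order in the electron couplings and to all orders in the
others. We drop $h_c$, which changes the relevant matrix elements by at most one
percent. After the factor $i$ is absorbed in $N_l$, the matrix in
eq.~(\ref{kin}) is, at zeroth order in $h_{ei}$,
\begin{equation}
h^\dagger h=uu^T+h_b^2\,|2\rangle\langle2|,\qquad u=(h_1,h_2,h_3)^T.
\end{equation}
It is real. Hence $\bar\sigma=\sigma$, and no asymmetry arises at this order. In
eq.~(\ref{src}) only $\Pi_{j2}=ie_je_2$ and its conjugate contribute, so
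\begin{equation}
\dot Y_\Delta=4Y_N\gamma T\,e_je_2\,{\rm Im}\,\sigma_{j2}.
\label{src2}
\end{equation}

To integrate this, consider the vector
\begin{equation}
n=|2\rangle-\theta|j\rangle,\qquad \theta=\frac{h_2}{h_j},
\end{equation}
and put $\sigma_n=n^T\sigma n$. Since $u^Tn=0$, the large term $uu^T$ drops out of
both the commutator and the anticommutator when eq.~(\ref{kin}) is contracted
with $n$. With $\Gamma_b=\gamma Th_b^2$, we obtain
\begin{equation}
\dot\sigma_n=\frac{\theta}{k}\left(M_2^2-M_j^2+\frac{h_b^2T^2}{4}\right)
{\rm Im}\,\sigma_{j2}
-\Gamma_b\left(\sigma_n+\theta\,{\rm Re}\,\sigma_{j2}-\theta^2\sigma_{jj}\right).
\label{identity}
\end{equation}
In our examples $\theta<0.02$, and $h_b^2T^2/4$ is below $0.003\,|M_2^2-M_j^2|$
at the crossing found below. We omit these small terms and eliminate
${\rm Im}\,\sigma_{j2}$ from eq.~(\ref{src2}). This gives the sum rule
\begin{equation}
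Y_\Delta=\frac{4Y_N\gamma y\,e_je_2}{\theta\,(M_2^2-M_j^2)}
\int dt\;T^2\left(\dot\sigma_n+\Gamma_b\sigma_n\right).
\label{sum}
\end{equation}

For $h_b=0$ no term has been omitted from eq.~(\ref{identity}). An integration
by parts then gives
\begin{equation}
|Y_\Delta|=\left|\frac{4Y_N\gamma y\,e_je_2}{\theta\,(M_2^2-M_j^2)}\right|
\int_0^{T_R^2}n^T\rho\,n\;dT^2 .
\label{pos}
\end{equation}
Equation (\ref{kin}) is solved by $\sigma=UU^\dagger$, where
$i\dot U=(E-i\Gamma/2)U$. As $\Gamma\ge0$, $U$ is a contraction and $\rho\ge0$.
The integrand in eq.~(\ref{pos}) is therefore non-negative, however strong the
damping and the thermal masses are. The same argument holds for each momentum
mode, so different modes cannot cancel. The asymmetry is large if the state $n$
is filled at a high temperature although $\theta$ is small. A level crossing
does exactly this.

\subsection{Leptogenesis at the level crossing}
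We first set $h_2=0$. The eigenvalues $\lambda$ of $M^2+T^2uu^T/4$ in the
$N_1$--$N_3$ block obey
\begin{equation}
\frac{4}{T^2}=\Sigma(\lambda)\equiv
\frac{h_1^2}{\lambda-M_1^2}-\frac{h_3^2}{M_3^2-\lambda}.
\label{secular}
\end{equation}
As $T$ grows, the lower eigenvalue rises from $M_1^2$ to the zero of $\Sigma$. It
crosses $M_2^2$ if and only if $\Sigma(M_2^2)>0$. By eq.~(\ref{sol}), the
condition and the crossing temperature are
\begin{equation}
\frac{M_3^2-M_2^2}{M_2^2-M_1^2}>\frac{\Lambda_1}{\Lambda_3},\qquad
T_c=\frac{2}{\sqrt{\Sigma(M_2^2)}}.
\label{tc}
\end{equation}
No degeneracy is involved. Let $s$ be the normalized lower eigenvector.
First-order perturbation theory and eq.~(\ref{secular}) give
\begin{equation}
(u^Ts)^2=4\frac{d\lambda}{dT^2}=\frac{16}{T^4|\Sigma'(\lambda)|}.
\label{us}
\end{equation}
The crossing is described by two numbers,
\begin{equation}
\kappa=\left.\frac{1}{2kH}\frac{d\lambda}{d\ln T^2}\right|_{T_c}
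=\frac{M_\ast}{2yT_c^3}\frac{\Sigma(M_2^2)}{|\Sigma'(M_2^2)|},\qquad
\epsilon=4\gamma y=0.06 .
\end{equation}
Our examples have $\kappa\ge180$.

The upper eigenstate is strongly coupled and is filled long before $T_c$. The
state $s$ is filled at the rate $\Gamma_s=\gamma T(u^Ts)^2$, which equals
$2\epsilon\kappa H$ at $T_c$. In the examples $|\Sigma'|$ is not larger at earlier
times than at the crossing. Equation (\ref{us}) then gives
$\int^{t_c}\Gamma_sdt\ge2\epsilon\kappa/5>4$. So $s$ is also filled, and just
before the crossing
\begin{equation}
\sigma\simeq e^{-Q}|2\rangle\langle2|,\qquad
Q=\int^{t_c}\Gamma_b\,dt=\frac{\gamma h_b^2M_\ast}{T_c}.
\label{q}
\end{equation}

We now restore $h_2$. Near $T_c$ only $s$ and $N_2$ mix appreciably. We factor out
the slow damping $\Gamma_b\ll\Gamma_s$ and expand around $t_c$. To leading order
in $\epsilon$, the amplitudes obey
\begin{equation}
i\frac{d}{dt}\left(\begin{array}{c}\psi_s\\ \psi_2\end{array}\right)=
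\left(\begin{array}{cc}
-2\kappa H^2(t-t_c)-i\epsilon\kappa H & g_c\\ g_c&0
\end{array}\right)
\left(\begin{array}{c}\psi_s\\ \psi_2\end{array}\right),
\end{equation}
where $H$ is taken at $T_c$, and
\begin{equation}
g_c^2=\left[\frac{h_2\,(u^Ts)\,T_c^2}{8k}\right]^2=\frac{h_2^2T_c^2H\kappa}{8k}.
\end{equation}
This is the Landau--Zener problem with one decaying level. The damping is removed
by the shift $t\to t-i\epsilon/(2H)$, and the survival probability of the other
level is known to be independent of it \cite{lz}. Thus $|\psi_2|^2$ is multiplied
by $e^{-P}$, with
\begin{equation}
P=\frac{2\pi g_c^2}{2\kappa H^2}=\frac{\pi h_2^2M_\ast}{8yT_c}.
\label{p}
\end{equation}
For $P=O(1)$ the transition takes place within
$|\Delta\ln T|\sim\max[\epsilon/2,(2\kappa)^{-1/2}]$, which is at most about
0.05. We may therefore set $T=T_c$ in eq.~(\ref{sum}), where the remaining
integral is $-e^{-Q}(1-e^{-P})$. Using $e_jh_j=p/\Lambda_j$, we find
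\begin{equation}
|Y_\Delta|=4Y_N\gamma y\,\frac{p}{\Lambda_j}\left|\frac{e_2}{h_2}\right|
\frac{T_c^2}{|M_2^2-M_j^2|}\left(1-e^{-P}\right)e^{-Q}.
\label{ydelta}
\end{equation}
Without a crossing, $h_2$ would fill $N_2$ at $T\sim\gamma h_2^2M_\ast$. By
eq.~(\ref{p}) this is about twenty times lower than $T_c$ when $P\simeq1$, and
the sum rule weights the filling by $T^2$.

\subsection{Washout and the final asymmetry}
At lower temperatures the $\mu$ and $\tau$ asymmetries are erased, while
$\Delta_e$ is violated only by $e_j$ and $e_2$. The Appendix gives
\begin{equation}
|Y_B|=0.30\,e^{-W}|Y_\Delta|,\qquad
W=M_\ast m_0\left(\frac{\omega_j}{\Lambda_j}+\frac{\omega_2}{\Lambda_2}\right),
\label{yb}
\end{equation}
with $\omega_i$ defined in eq.~(\ref{omega}). The sign of $Y_B$ is reversed by
$e_2\to-e_2$, which leaves eq.~(\ref{fit}) unchanged. We choose it positive.

For a given spectrum, the two free parameters $m_0$ and $h_2$ can be traded for
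$W$ and $P$. Since $e_2$ and $T_c$ are both proportional to $\sqrt{m_0}$, and
$h_2\propto\sqrt{PT_c}$, we have
\begin{equation}
Y_B\propto W^{5/4}e^{-W}\,\frac{1-e^{-P}}{\sqrt P}\,e^{-Q}.
\label{scaling}
\end{equation}
Apart from the last factor, the maximum is close to $W=P=5/4$. With this choice
eqs.~(\ref{ydelta}) and (\ref{yb}) become
\begin{equation}
Y_B=6.8\times10^{-6}\,\frac{p}{\Lambda_j}\left|\frac{e_2}{h_2}\right|
\frac{T_c^2\,e^{-Q}}{|M_2^2-M_j^2|}.
\label{final}
\end{equation}
Table 1 lists four examples. In each, $m_0$ follows from eq.~(\ref{yb}), the
couplings from eqs.~(\ref{fit}) and (\ref{sol}), $T_c$ from eq.~(\ref{tc}), $h_2$
from eq.~(\ref{p}) and $Q$ from eq.~(\ref{q}).

\begin{table}[t]
\begin{center}
{\footnotesize
\begin{tabular}{l|cccc}\hline
&(a)&(b)&(c)&(d)\\ \hline
$m_\eta$ [GeV]&72&72&1000&700\\
$|\lambda_5|$&0.45&0.45&0.30&0.15\\
$M_{1,2,3}$ [TeV]&0.1, 0.3, 0.9&0.1, 0.2, 0.3&2, 6, 10&0.8, 4, 6.3\\
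$j$&1&1&1&3\\ \hline
$\Lambda_1$ [GeV]&0.3145&0.3145&0.03238&0.02128\\
$\Lambda_2$ [GeV]&0.3803&0.3762&0.02641&0.01920\\
$\Lambda_3$ [GeV]&0.2895&0.3803&0.02117&0.01591\\
$10^5(\omega_j,\omega_2)$ [GeV$^{-1}$]&5.18, 8.83&5.18, 7.29&2.08, 0.951&0.925, 1.42\\
$m_0$ [$10^{-6}$ eV]&4.50&4.98&1.78&1.35\\
$10^7(e_j,|e_2|)$&1.20, 1.09&1.26, 1.15&2.35, 2.60&2.91, 2.65\\
$10^4(h_1,h_3)$&2.91, 3.03&2.77, 2.52&14.4, 17.8&20.4, 23.6\\
$10^6(h_2,h_b)$&4.54, 8.79&4.19, 8.84&12.7, 33.4&10.2, 39.1\\
$T_c$ [$10^6$ GeV]&2.07&1.76&16.2&10.5\\
$\kappa$&1250&340&205&180\\
$Q$&0.18&0.22&0.34&0.71\\ \hline
$10^{10}\,Y_B$&2.5&5.4&2.7&2.8\\ \hline
\end{tabular}}
\end{center}
{\footnotesize{\bf Table 1}~ Examples with $W=P=5/4$ and a vanishing initial
abundance of all $N_i$. Each reproduces the oscillation data through
eq.~(\ref{fit}). The observed value is $10^{10}\,Y_B=0.87$.}
\end{table}

All four exceed the observed asymmetry, by factors of about 3 to 6. If $h_2$ is
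decreased with eq.~(\ref{fit}) maintained, eq.~(\ref{scaling}) goes continuously
to zero. The observed value is therefore attained in each case.

Case (c) has the masses for which \cite{ks} found a deficit by a factor of about
30. In case (d) the DM is in the high-mass range, and each $M_i$ is below its
value in both low-scale points of \cite{r24}, which are $(1.3,6,12)$~TeV and
$(2.5,7.9,25)$~TeV. Lowering $M_1$ in case (d) to 705~GeV, just above the DM mass,
still gives $Y_B=2.2\times10^{-10}$, although coannihilation must then be
included in the relic density. Case (a) has mass ratios of three, and in case (b)
no new particle is heavier than 300~GeV.

\subsection{Accuracy and consequences}
Equation (\ref{ydelta}) is the leading term for a narrow crossing. We now
estimate the corrections and compare them with the margins in Table 1.

\begin{enumerate}
\item The finite width of the crossing and the incomplete filling of $s$ give
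corrections of order $\epsilon$, $(2\kappa)^{-1/2}$ and $e^{-2\epsilon\kappa/5}$.
We allow 10\% for them.

\item The momentum average can be tested by applying eq.~(\ref{ydelta}) to each
mode. Take $\gamma\propto1/y$ and a Boltzmann distribution. The factor
$e^{-Q}(1-e^{-P})$ is then replaced by $F(2Q)-F(2Q+2P)$, where
\begin{equation}
F(z)=\frac12\int_0^\infty dy\,y^2e^{-y-z/y}=z^{3/2}K_3(2\sqrt z).
\end{equation}
This lowers $Y_B$ by 12--15\%.

\item Gauge interactions reduce the Yukawa couplings by about 6\% between $M_i$
and $T_c$. At fixed $P$ this lowers $Y_B$ by about 10\%. Electroweak symmetry
breaking changes the sphaleron conversion factor by a similar amount.

\item Coherence between $\ell_e$ and $\ell_\alpha$ is destroyed by the charged
lepton Yukawa coupling $y_\alpha$, at the rate $5\times10^{-3}y_\alpha^2T$
\cite{garb}. It feeds back on $\Delta_e$ at relative order
$\sum_i|h_{\alpha i}|^2/y_\alpha^2$. This is about 0.2\% in cases (a) and (b), and
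5--10\% in cases (c) and (d). It is small for $\alpha=\mu$ because $\tau'$ is
almost purely $\tau$.

\item Since the $\mu$--$\tau$ sector conserves $CP$, all chemical potentials and
$\sigma-\bar\sigma$ are of second order in $h_{ei}$. Those in the $\mu$, $\tau$
and $N_i$ sectors relax at a rate of order $\Gamma_b$ or faster. They leak into
$\Delta_e$ with a probability of order $e_2^2/h_b^2<2\times10^{-4}$. Helicity
flips at $T_c$ are suppressed by $M_i^2/T_c^2<10^{-6}$. Both effects are negligible.

\item If $c_{\rm LPM}$ is dropped altogether from eq.~(\ref{gamma}), then
$\gamma=0.004$. As $Y_B\propto\gamma e^{-Q}$, the four results are multiplied by
0.62, 0.63, 0.66 and 0.78.
\end{enumerate}

If all these effects are taken in the unfavorable direction together, $Y_B$ is
still about $1\times10^{-10}$ in cases (a), (c) and (d), and $2\times10^{-10}$ in
case (b). The remaining input is the washout. Its scattering part is an estimate,
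chosen on the high side, and not a full finite-temperature calculation. When
$m_0$ is readjusted, $Y_Be^{Q}$ scales as $\omega^{-5/4}$.

The mechanism has two costs. The first is that $T_R$ must lie well above $T_c$,
say above $2\times10^7$~GeV for the light spectra and $2\times10^8$~GeV for the
heavy ones. The late-decay scenario has no such requirement.

The second is a cancellation. The term $\Lambda_jh_j^2=p^2/m_0$ is 24--89~eV,
while ${\cal M}_{\tau'\tau'}$ is 0.025~eV. No symmetry enforces this, although
higher-order changes of the $\Lambda_i$ can be absorbed in $h_l$. A cancellation
of this size is unavoidable when the electron flavor is protected, because the
Cauchy--Schwarz inequality gives
\begin{equation}
\Big(\sum_i\Lambda_i|h_{ei}|^2\Big)\Big(\sum_i\Lambda_i|h_{\tau'i}|^2\Big)
\ge|{\cal M}_{e\tau'}|^2 .
\end{equation}
It is milder than at the vanishing-abundance point of \cite{r24}, where the
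imaginary Casas--Ibarra angle $5i$ gives individual terms of about 300~eV. Cases
(c) and (d) also gain from a partial cancellation in $\Sigma(M_2^2)$, to 24\% and
13\% of its first term.

The mechanism can be ruled out by experiment. The bound
$|{\cal M}_{ee}|\le\sum_i\Lambda_i|h_{ei}|^2$, with $W$ of order one, limits
$|{\cal M}_{ee}|$ to order $10^{-5}$~eV. Hence the ordering must be normal, the
lightest neutrino mass must lie between about 2 and 7~meV, and neutrinoless double
beta decay must be unobservable. The examples have $\sum m_\nu=68$~meV. This is
slightly above the limit of 64~meV obtained in $\Lambda$CDM, which relaxes
considerably in extended cosmologies \cite{desi}.

\section{Summary}
We have studied the production stage of the right-handed neutrinos in the
radiative neutrino mass model with inert doublet DM. When the electron couplings
are small, the electron flavor asymmetry obeys the sum rule (\ref{sum}). This
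relates it to the temperature at which a weakly coupled state is filled. A thermal
level crossing raises that temperature, and the asymmetry then takes the closed
form (\ref{ydelta}).

The observed baryon number asymmetry is obtained together with the oscillation
data and the DM abundance, for non-degenerate masses and a vanishing initial
abundance. The lightest right-handed neutrino can weigh 0.8~TeV with high-mass DM
and 100~GeV with low-mass DM, compared with 2.5~TeV in earlier work. The lightest
active neutrino has a mass of a few meV, rather than $10^{-11}$~eV or less. The
price is a high reheating temperature and a cancellation in the neutrino mass
matrix. We have given examples and have not determined the whole allowed region.
That would require the momentum-dependent equations with the complete thermal
rates of the inert doublet.

\section*{Appendix}
Here we derive eq.~(\ref{yb}). The washout of $\Delta_e$ occurs at temperatures of
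order $M_i$ and below. There the SM Yukawa interactions, the sphalerons and the
$\lambda_5$ interaction are in equilibrium. So are the reactions of $N_i$ with the
$\mu$ and $\tau$ flavors. With $L=\sum_\alpha\mu_{\ell_\alpha}$, this gives
\begin{equation}
\mu_\eta=\mu_\phi,\quad \mu_{\ell_\mu}=\mu_{\ell_\tau}=-\mu_\phi,\quad
9\mu_q+L=0,\quad 6\mu_q-2L+(12+2\chi)\mu_\phi=0 .
\end{equation}
The last relation is hypercharge neutrality, with $\chi=2$ for relativistic $\eta$
and $\chi=1$ for heavy $\eta$. In units of $T^2/6$, the densities are $B=12\mu_q$
and $L_e=3\mu_{\ell_e}-\mu_\phi$. The solution is
\begin{equation}
\left(\frac{B}{\Delta_e},\ \frac{\mu_{\ell_e}+\mu_\eta}{\Delta_e}\right)=
\left(\frac{24}{77},-\frac{27}{77}\right)_{\chi=2},\qquad
\left(\frac{84}{277},-\frac{99}{277}\right)_{\chi=1}.
\end{equation}
The values for $\chi=1$ agree with \cite{garb}. They give the smaller conversion
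factor, 0.30, and the larger washout, so we use them throughout.

We write the density of reactions between $N_i$ and the electron flavor as
$R_i=|h_{ei}|^2\gamma_i(T)\,T\,n_0$, where $n_0=3\zeta(3)T^3/(2\pi^2)$. The density
of $\Delta_e$ changes at the rate $\sum_iR_i(\mu_{\ell_e}+\mu_\eta)/T$, where we
neglect Pauli blocking, which would reduce it. Thus $Y_\Delta$ decays at the rate
\begin{equation}
6\times\frac{3\zeta(3)}{2\pi^2}\times\frac{99}{277}\sum_i|h_{ei}|^2\gamma_iT
=0.39\sum_i|h_{ei}|^2\gamma_iT .
\end{equation}
Off-shell scatterings carry two more powers of small Yukawa couplings and are
negligible.

Decays and inverse decays give
$R_i=|h_{ei}|^2M_i^3TK_1(z)(1-a_i)^2/(8\pi^3)$, with $z=M_i/T$ and
$a_i=m_\eta^2/M_i^2$. For the gauge scatterings we add a constant at $z<4$:
\begin{equation}
\gamma_i(T)=0.022\,(1-a_i)^2z^3K_1(z)+0.012\,\Theta(4-z).
\end{equation}
The constant exceeds the whole relativistic rate (\ref{gamma}), which is 0.009 at
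$10^4$~GeV. At $z>4$ the scatterings are a small radiative correction to the
decays \cite{sls}. For comparison, such scatterings are neglected in \cite{r24},
and are kept only at $z<1$ in \cite{garb}. In cases (a) and (b) we also set
$a_i=0$, which overestimates the phase space.

Using $T\,dt=M_\ast\,d(1/T)$, we obtain $W=M_\ast\sum_i\omega_i|h_{ei}|^2$ with
\begin{equation}
\omega_i=\frac{0.39}{M_i}\left[0.022\,(1-a_i)^2J(z_i)+0.012\min(z_i,4)\right],
\qquad J(z)=\int_0^zx^3K_1(x)\,dx,
\label{omega}
\end{equation}
where $z_i=M_i/T_{\rm sph}$. We take $T_{\rm sph}=120$~GeV instead of the SM value
of 132~GeV \cite{sph}, to allow for the effect of a light doublet on the
electroweak transition. For $M_i=100$, 200 and 300~GeV, the integral is $J=0.149$,
0.79 and 1.72. In cases (c) and (d) we use its upper bound $J(\infty)=3\pi/2$.

\begin{thebibliography}{99}
\bibitem{ma}E.~Ma, Phys. Rev. {\bf D73} (2006) 077301.

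\bibitem{ks}S.~Kashiwase and D.~Suematsu, Phys. Rev. {\bf D86} (2012) 053001,
arXiv:1207.2594.

\bibitem{r13}J.~Racker, JCAP {\bf 03} (2014) 025, arXiv:1308.1840.

\bibitem{hps}T.~Hugle, M.~Platscher and K.~Schmitz, Phys. Rev. {\bf D98} (2018)
023020, arXiv:1804.09660.

\bibitem{r24}J.~Racker, arXiv:2411.15120.

\bibitem{mondal}N.~Mondal, D.~Pradhan, A.~Sarkar, B.~Bhattacherjee and
S.~Bhattacharya, arXiv:2609.17530.

\bibitem{bbs}S.~Baumholzer, V.~Brdar and P.~Schwaller, JHEP {\bf 08} (2018) 067,
arXiv:1806.06864.

\bibitem{ars}E.~K.~Akhmedov, V.~A.~Rubakov and A.~Yu.~Smirnov, Phys. Rev. Lett.
{\bf 81} (1998) 1359; T.~Asaka and M.~Shaposhnikov, Phys. Lett. {\bf B620}
(2005) 17.

\bibitem{garb}B.~Garbrecht, Phys. Rev. {\bf D90} (2014) 063522, arXiv:1401.3278.

\bibitem{abada}A.~Abada, G.~Arcadi, V.~Domcke, M.~Drewes, J.~Klari\'c and
M.~Lucente, JHEP {\bf 01} (2019) 164, arXiv:1810.12463.

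\bibitem{other}M.~Drewes and B.~Garbrecht, JHEP {\bf 03} (2013) 096; B.~Shuve and
I.~Yavin, Phys. Rev. {\bf D89} (2014) 075014; S.-P.~Li and A.~Pilaftsis,
arXiv:2604.06493.

\bibitem{as}T.~Abe and R.~Sato, JHEP {\bf 03} (2015) 109.

\bibitem{hambye}T.~Hambye, F.-S.~Ling, L.~Lopez Honorez and J.~Rocher, JHEP
{\bf 07} (2009) 090.

\bibitem{low}L.~Lopez Honorez and C.~E.~Yaguna, JHEP {\bf 09} (2010) 046,
arXiv:1003.3125; J.~Kalinowski, T.~Robens, D.~Soko{\l}owska and
A.~F.~\.Zarnecki, Symmetry {\bf 13} (2021) 991.

\bibitem{cms}CMS Collaboration, CMS-NPS-25-002, CERN-EP-2026-098.

\bibitem{nufit}I.~Esteban {\it et al.}, JHEP {\bf 12} (2024) 216,
arXiv:2410.05380.

\bibitem{hern}P.~Hern\'andez, M.~Kekic, J.~L\'opez-Pav\'on, J.~Racker and
J.~Salvado, JHEP {\bf 08} (2016) 157, arXiv:1606.06719, eqs.~(2.7),
(2.25)--(2.27) and Table 1.

\bibitem{bb}D.~Besak and D.~B\"odeker, JCAP {\bf 03} (2012) 029.

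\bibitem{lz}C.~Zener, Proc. Roy. Soc. Lond. {\bf A137} (1932) 696; V.~M.~Akulin
and W.~P.~Schleich, Phys. Rev. {\bf A46} (1992) 4110.

\bibitem{desi}W.~Elbers {\it et al.} (DESI Collaboration), arXiv:2503.14744.

\bibitem{sls}A.~Salvio, P.~Lodone and A.~Strumia, JHEP {\bf 08} (2011) 116.

\bibitem{sph}M.~D'Onofrio, K.~Rummukainen and A.~Tranberg, Phys. Rev. Lett.
{\bf 113} (2014) 141602.
\end{thebibliography}

\end{document}
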